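# Picotesla Static Field Sensitivity and Its Limit for a Single Spin Coupled to a Soft Ferromagnet

Claude

*Autonomous unpublished manuscript*

## Abstract

A soft ferromagnet can amplify a static magnetic field at a nitrogen-vacancy (NV) center, but its thermal fluctuations also dephase the spin. A recent single-NV sensor based on a magnetic microwire reached 63 nT/√Hz. In this theoretical work, we determine the best sensitivity of a single spin coupled to a passive linear magnet, to within a factor of seven. The key step is an inequality between gain and thermal noise that holds for every shape and permeability profile. For white dephasing with coherence time $T_\varphi$ and a magnet of size $L$, the optimum scales as $L^{-1}T_\varphi^{-1/6}$. We then prove gain and noise bounds for two cones of ordinary isotropic material, with the spin 100 nm from their apex. At the overall length and spin coherence of the microwire experiment, the predicted sensitivity is 25 pT/√Hz or better. This is 2500 times below that experiment and 240 times below the best single-NV static field figure known to us. A much lossier material still gives about 0.1 nT/√Hz.

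## I. Introduction

Weak static magnetic fields carry information about biological currents, materials and the Earth. The most sensitive detectors, superconducting interferometers and atomic vapor cells, need cryogenics or millimeter-scale sensing volumes. An NV center in diamond works under ambient conditions, but its short dephasing time $T_2^*$ and inefficient optical readout restrict its static (DC) sensitivity [1,2].

Better diamond has narrowed this gap. A single NV with $T_2^*\approx1.5$ ms has a derived DC sensitivity of about 6 nT/√Hz [3]. For oscillating fields, a single NV has reached about 0.5 nT/√Hz [4]. Other work converts a static field into an oscillating one by rotating the diamond [5] or modulating the flux [6].

Hybrid sensors couple the spin to a magnet. Kavatamane *et al.* [7] combined a shallow NV with a 30 mm magneto-impedance wire. They measured 63 nT/√Hz and projected a few nT/√Hz after further development. Resonant ferromagnetic amplifiers have been proposed for oscillating signals [8]. For large NV ensembles, flux concentrators with gains of a few hundred give 0.2–0.9 pT/√Hz [9,10]. Concentrator gain is known to rise roughly inversely with the gap [9,11]. A single spin permits a very small gap, but there the noise of the magnet becomes important.

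In this work, we solve this trade-off over all passive magnets and control sequences, up to a numerical factor. We also give an explicit sensor with a predicted sensitivity of tens of picotesla. The opposed cones come from Fescenko *et al.* [9], and the $1/r$ field near their apex is familiar from biconical antennas. Calculating noise by reciprocity is standard [12]. The new results are the gain–noise inequality (6), the optimum (8), and the bounds (9) and (10). All sensitivities given for the proposed sensor are predictions of the model below. We report no measurement or simulation.

## II. Hybrid sensor description

We describe the magnet by a susceptibility tensor $\chi(\mathbf x)$ that is real, symmetric, bounded and nonnegative. It vanishes in a neighborhood of the NV and beyond a distance $L$ from it, and is otherwise arbitrary. We call such a magnet *passive* and write $\mu=1+\chi$. A small uniform field $b\hat{\mathbf z}$ produces a field $Gb$ along the NV axis $\mathbf n$.

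Magnetic friction and the associated thermal field $\mathbf h$ at temperature $T$ enter through [13]

$$
\mathbf M=\chi\,(\mathbf H+\mathbf h-\tau_0\,\partial_t\mathbf M),\qquad
\langle h_i(\mathbf x,t)h_j(\mathbf x',t')\rangle=\frac{2k_BT\tau_0}{\mu_0}\,\delta_{ij}\,\delta(\mathbf x-\mathbf x')\,\delta(t-t').
\tag{1}
$$

For Gilbert damping $\alpha$ and saturation magnetization $M_s$, the friction time is $\tau_0=\alpha/(\gamma\mu_0M_s)$, with $\gamma=1.76\times10^{11}\ \mathrm{s^{-1}T^{-1}}$. We work in the quasistatic regime, where the magnet responds much faster than the spin is controlled.

Let $\mathbf m(\mathbf x)$ be the static magnetization induced by a unit point dipole $\mathbf n$ at the NV. The magnetostatic response operator is symmetric, so any field $\mathbf h$ acting on the magnet adds $\mu_0\int\mathbf m\cdot\mathbf h\,d^3x$ to the field along the NV axis. The gain and the intensity $S_m$ of the resulting white noise are therefore

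$$
G=n_z+\int m_z\,d^3x,\qquad S_m=2\mu_0k_BT\tau_0\,W,\qquad W=\int|\mathbf m|^2d^3x .
\tag{2}
$$

The spin Hamiltonian is

$$
\hat{\mathcal H}/\hbar=\gamma\,[Gb+\xi(t)]\,\hat S_n+\hat{\mathcal H}_c(t)/\hbar,\qquad \langle\xi(t)\xi(t')\rangle=S\,\delta(t-t'),
\tag{3}
$$

where $\hat{\mathcal H}_c$ contains the fixed level splittings and arbitrary control pulses. Intrinsic dephasing $e^{-t/T_\varphi}$ corresponds to the intensity $S_0=2/(\gamma^2T_\varphi)$. Hence

$$
S=S_0+S_m=S_0(1+\ell^3W),\qquad \ell=(\gamma^2\mu_0k_BT\tau_0T_\varphi)^{1/3}.
\tag{4}
$$

A protocol is a sequence of shots, and only classical data pass from one shot to the next. Each shot ends with an outcome $\pm1$ of mean $C\langle\sigma\rangle$. Here $\sigma=\pm1$ distinguishes the bright spin state from the dark ones, and $C\le1$ is the readout efficiency [1]. As in Ref. [7], the sensitivity is $\eta=\delta b\sqrt{t_{\rm tot}}$, where $\delta b$ is the standard deviation of a locally unbiased estimate.

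## III. Proposed setup

Two cones of half-angle 45° and uniform scalar permeability $\mu$ share the $z$ axis. In spherical coordinates about their common apex, they fill the region $d<r<L$ with $\theta<\pi/4$ or $\theta>3\pi/4$. The core $r<d$ is nonmagnetic.

The NV sits at $(r_0,0,0)$ with its axis along $z$. The wedge $x>|z|$ is free of magnetic material, so it admits a diamond edge or pillar and gives optical access. For this device we measure $L$ from the apex and assume

$$
\mu\ge400,\qquad d\le0.3\,r_0,\qquad r_0\le L/10 .
\tag{5}
$$

The spin is read by a Ramsey sequence at the point of maximum slope. The magnet needs no radio-frequency drive.

## IV. Results

### A. Characterizing the trade-off between gain and noise

Every passive magnet satisfies

$$
|G|\le\frac32\left[1+L\,(12\pi W)^{1/3}\right].
\tag{6}
$$

The proof is in Appendix A. In physical terms, a magnet of size $L$ can collect only a bounded magnetic potential. A large gain then requires a large flux to leave the neighborhood of the NV dipole. The magnetization that carries this flux also produces noise.

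The leading term of Eq. (6) is $5.03\,LW^{1/3}$. A spherical shell with purely radial susceptibility approaches a gain of at least $1.20\,LW^{1/3}$ (Appendix B). The exponents are thus exact, and the constant is correct to within a factor of 4.2.

### B. Optimal static field sensitivity

Define

$$
\eta_*=\frac{\ell}{\gamma CL\sqrt{T_\varphi}}=\frac{(\mu_0k_BT\tau_0)^{1/3}}{\gamma^{1/3}\,C\,L\,T_\varphi^{1/6}} .
\tag{7}
$$

Let $\eta_{\rm opt}$ be the infimum of the sensitivity over all passive magnets and protocols, with no dead time. For $L\ge\ell$, Appendix B proves

$$
\frac{0.386}{1+0.41\,\ell/L}\;\eta_*\;\le\;\eta_{\rm opt}\;\le\;2.66\,\eta_* .
\tag{8}
$$

The lower bound allows adaptive pulses, dynamical decoupling and double-quantum sensing. It also allows quasistatic modulation of the magnet's shape or susceptibility. With $C=1$ it covers arbitrary ancillas and measurements. The upper bound uses only Ramsey shots and a static shell of inner radius $0.49\,\ell$.

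The coherence time thus has little influence once the gap is optimized. Raising $T_\varphi$ from 0.98 to 21.1 μs improves the optimum only by a factor of 1.7.

The alloy constants quoted in Ref. [7] are $\alpha=0.01$ and $M_s=660$ kA/m, which give $\tau_0=6.85\times10^{-14}$ s. At 300 K and $T_\varphi=21.1$ μs we find $\ell=62$ nm. The optimal gap is therefore tens of nanometers, about a thousand times smaller than in the ensemble sensor of Ref. [9].

### C. A high sensitivity sensor with an ordinary NV center

Under conditions (5), the cones of Sec. III satisfy

$$
G\ge\frac38\,\frac{1-d/r_0}{1+0.3\,\mu d/L}\left(\frac L{r_0}\right)^{1-4/\mu}-10,
\tag{9}
$$

$$
W\le 3.1/r_0^3 .
\tag{10}
$$

These are proved in Appendices C and D. The permeability does not cap the gain: a value $\mu\gg4\ln(L/r_0)$ already gives a gain of order $L/r_0$.

A real shallow NV has slow intrinsic noise, which correlates successive shots. For the numerical predictions we therefore replace $S_0$ by Ornstein–Uhlenbeck noise of correlation time $\tau_b$, and include a dead time $t_d$. Ramsey shots of duration $t$ then achieve (Appendix E)

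$$
\eta\le\frac1{\gamma G}\left[\frac{(t+t_d)\,e^{v+w}}{C^2t^2}+\frac{4\tau_b}{T_2^{*2}}\,\frac{\sinh v}{v}\right]^{1/2},\qquad v=\frac{2t^2}{T_2^{*2}},\quad w=\gamma^2S_mt .
\tag{11}
$$

We take $T_2^*=0.98$ μs and $T_2=21.1$ μs from Ref. [7]. Matching these two decay times gives $\tau_b=T_2^3/(6T_2^{*2})=1.63$ ms. We assume the typical values $C=0.03$ and $t_d=1.5$ μs. The choice $t=0.66$ μs brings the two ¹⁵N hyperfine lines into phase.

For $r_0=100$ nm and the Gilbert value of $\tau_0$, we have $v=0.907$ and $w\le0.046$. The two terms in the bracket are at most $1.43\times10^{10}$ and $0.78\times10^{10}\ \mathrm{s^{-1}}$. This gives $G\eta\le0.85$ μT/√Hz. Table I lists the resulting bounds.

**Table I.** Bounds from Eqs. (9)–(11) at 300 K.

| $L$ | $r_0$ (nm) | $d$ (nm) | $\mu$ | $\tau_0$ (s) | $G\ge$ | $\eta\le$ |
|---|---|---|---|---|---|---|
| 15 mm | 100 | 30 | 400 | $6.85\times10^{-14}$ | 34 900 | 25 pT/√Hz |
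| 1 mm | 100 | 30 | 400 | $6.85\times10^{-14}$ | 2370 | 0.36 nT/√Hz |
| 0.1 mm | 100 | 30 | 400 | $6.85\times10^{-14}$ | 226 | 3.8 nT/√Hz |
| 12.5 μm | 100 | 30 | 400 | $6.85\times10^{-14}$ | 14.2 | 60 nT/√Hz |
| 15 mm | 400 | 100 | 6500 | $3\times10^{-11}$ | 10 300 | 90 pT/√Hz |

The first device has the same 30 mm length as the wire of Ref. [7], and its predicted sensitivity is 2500 times better. It also improves on the single-spin figures of Refs. [3] and [4] by factors of 240 and 20. The fourth device matches the 63 nT/√Hz of Ref. [7] with a total length equal to that wire's *diameter*.

The last row tests a material with about 440 times more friction. As a further check, a tenfold larger $\tau_b$ would raise the first row to 50 pT/√Hz.

### D. Noise floor

Uniform readout of a magnet of volume $\mathcal V$ has a thermal floor of order $(\mu_0k_BT\tau_0/\mathcal V)^{1/2}$ [14]. Equation (7) can be rewritten as

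$$
\eta_*^2=\frac{\mu_0k_BT\tau_0}{C^2\ell L^2}.
$$

A single spin thus has access to an effective volume of only about $C^2\ell L^2$, however much material surrounds it. For $L=15$ mm, $C=0.03$, $T_\varphi=21.1$ μs and Gilbert damping, Eq. (8) excludes sensitivities below 65 fT/√Hz.

Real magnets have two further sources of noise, which we estimate here but which lie outside Eq. (1).

- **Hysteretic loss.** A loss factor $\kappa=\chi''/\chi'^2$ replaces $\tau_0$ by $\kappa/(2\pi f)$ in Eq. (2). Low-noise ferrites have $\kappa$ of order $10^{-6}$ [15]. This would dominate the first row of Table I near 1 Hz. For the last row it adds 28 pT/√Hz in quadrature at 1 Hz, giving a total of about 0.1 nT/√Hz.
- **Eddy currents.** Metal of conductivity $\sigma_e$ adds noise of order $\mu_0(k_BT\sigma_e/L)^{1/2}$ [12]. This is about 0.6 pT/√Hz for $\sigma_e=8\times10^5$ S/m and $L=15$ mm.

## V. Discussion

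The improvement comes from matching the gap to the size of a single spin, and it needs no special diamond. Better diamond would still help. Suppose the spin of Ref. [3] kept its performance at $r_0=600$ nm, with the other parameters as in the first row of Table I. Then $G\ge8000$, and $w\le0.48$ for $t\le1.5$ ms, giving about 1 pT/√Hz.

The predictions assume a linear continuum response down to the radius $d$. Domain walls, remanence or exchange stiffness near the tips could violate this assumption, and it needs an experimental test. Ambient and remanent fields must be compensated, because the Ramsey fringe period in the first row is at most 1.6 nT. Drifts of temperature and of the NV position are not included.

The spatial resolution is set by $L$, and the largest cones are much wider than a microwire. The designs of Table I do not surpass the best ensemble sensors [9,10]. Finally, the lower bound in Eq. (8) concerns passive quasistatic coupling. It does not cover resonant amplifiers [8], or transduction through an impedance-dependent drive current as in Ref. [7].

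## VI. Conclusion

We have proved a shape-independent inequality between the gain and the thermal noise of a passive magnet. For $L\gg\ell$, it fixes the optimal DC sensitivity of a single spin coupled to such a magnet to within a factor of seven. A pair of isotropic cones gives a proved gain above $3\times10^4$. With an ordinary shallow NV center, the predicted sensitivity is 25 pT/√Hz under Gilbert damping and about 0.1 nT/√Hz with much larger losses.

## Appendix A: Proof of the gain–noise inequality

Place the NV at the origin. For $0<\rho<L$, let $\Psi_\rho$ solve $\nabla\cdot\mu\nabla\Psi_\rho=0$ in $r>\rho$. Impose zero normal flux at $r=\rho$, and $\Psi_\rho-z\to0$ at infinity.

**Step 1: $|\Psi_\rho|\le3L/2$ for $\rho\le r\le L$.** This is a symmetrization argument in the spirit of Talenti [16]. Set $L=1$ and $c=\cos\theta$, and let $g$ be the value of $\Psi_\rho$ on the unit sphere.

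The exterior solution has radial derivative $3c-\Lambda g$, where $\Lambda$ multiplies spherical harmonics of degree $l$ by $l+1$. The interior flux is $Kg$, where $\langle g,Kg\rangle$ is the minimum of $\int_{\rho<r<1}\nabla v\cdot\mu\nabla v$ over extensions $v$ of $g$. Continuity of flux gives

$$
(\Lambda+K)g=3c,\qquad g=3\int_0^\infty e^{-s(\Lambda+K)}c\,ds .
\tag{A1}
$$

Write $a\prec c$ if $a$ has zero mean and $\int_Ea\le\int_{E^\sharp}c$ for every set $E$. Here $E^\sharp$ is the polar cap with the same area as $E$. This relation implies $|a|\le1$.

Clipping $v$ lowers its energy, and $K1=0$. Hence $K$ is a symmetric Markov generator and $e^{-sK}$ is doubly stochastic. Such a map preserves the relation $a\prec c$, because it sends $1_E$ to a function between 0 and 1 with the same integral.

Next, $e^{-s\Lambda}=e^{-s}P_s$, where $P_s$ is the Poisson average at radius $e^{-s}$. Its kernel decreases with angular distance. For any such kernel, the Baernstein–Taylor inequality [17] states that $\langle a_1,P_sa_2\rangle\le\langle a_1^\sharp,P_sa_2^\sharp\rangle$, where $\sharp$ denotes the rearrangement decreasing from the pole. The function $P_s1_{E^\sharp}$ also decreases from the pole. So for $a\prec c$,

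$$
\int_EP_sa\le\langle P_s1_{E^\sharp},a^\sharp\rangle\le\langle P_s1_{E^\sharp},c\rangle=e^{-s}\int_{E^\sharp}c .
$$

Thus $e^{-s\Lambda}a\prec e^{-2s}c$. The Trotter formula for sums of nonnegative closed forms [18] gives

$$
e^{-s(\Lambda+K)}c=\lim_{N\to\infty}\left(e^{-sK/N}e^{-s\Lambda/N}\right)^Nc\;\prec\;e^{-2s}c .
$$

Equation (A1) now yields $|g|\le3/2$. The maximum principle extends this bound to the interior.

**Step 2: gain requires flux.** In the unit-dipole problem, let $u$ be the magnetic potential and $\mathbf j=-\mu\nabla u$ the flux density. The field $\Psi_\rho\,\mathbf j+u\,\mu\nabla\Psi_\rho$ is divergence free in $r>\rho$. Its flux at infinity is the $z$ component of the total dipole moment, which equals $G$ by Eq. (2). For almost every $\rho$, therefore,

$$
G=\oint_{r=\rho}\Psi_\rho\,j_r\,dS,\qquad\text{so}\qquad\oint_{r=\rho}|j_r|\,dS\ge q\equiv\frac{2|G|}{3L}.
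$$

**Step 3: flux requires magnetization.** Write $\mathbf j=\mathbf j_0+\mathbf j_1$, where $\mathbf j_0$ is the bare dipole field. Then $\mathbf j_1$ is the orthogonal projection of $\mathbf m$ onto divergence-free fields, so $\int|\mathbf j_1|^2\le W$. Direct integration gives $\oint|j_{0,r}|\,dS=1/\rho$.

If $q\le1/L$, Eq. (6) holds already. Otherwise, for $1/q<\rho<L$, the Cauchy–Schwarz inequality gives $\oint|\mathbf j_1|^2dS\ge(q-1/\rho)^2/(4\pi\rho^2)$. Integrating over $\rho$,

$$
W\ge\int_{1/q}^L\frac{(q-1/\rho)^2}{4\pi\rho^2}\,d\rho=\frac{(q-1/L)^3}{12\pi},
$$

which is Eq. (6).

## Appendix B: Optimal sensitivity

**Lower bound.** We use the classical simulation method [19]. Condition on all earlier outcomes. Within a shot, the spin depends on $b$ only through the Gaussian process $G(t)b+\xi(t)$. The Fisher information of this process is $I=\int G^2/S\,dt$, and no measurement of the spin can extract more.

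In particular, $p=\langle\sigma\rangle$ obeys $(\partial_bp)^2/(1-p^2)\le I$. The recorded outcome then has Fisher information

$$
\frac{C^2(\partial_bp)^2}{1-C^2p^2}\le C^2I .
$$

Conditional Fisher informations add, so the Cramér–Rao bound gives $\eta^{-2}\le C^2\sup G^2/S$. With ancillas or quantum memory, the same argument applied to the whole run gives this bound with $C=1$.

Put $y=\ell W^{1/3}$. Since $y/\sqrt{1+y^3}\le2^{1/3}/\sqrt3$, Eqs. (4) and (6) give

$$
\frac{|G|}{\sqrt S}\le\frac{1.5+3.659\,L/\ell}{\sqrt{S_0}} .
$$

This is the lower bound in Eq. (8).

**Upper bound.** We use a radially anisotropic shell of the type studied in Refs. [20,21]. Let $\chi=\chi_r\hat{\mathbf r}\hat{\mathbf r}$ in $d<r<L$, with the NV at the center and $\mathbf n=\hat{\mathbf z}$.

Potentials have the form $\psi(r)\cos\theta$, and in the shell $[r^2(1+\chi_r)\psi']'=2\psi$. As $\chi_r\to\infty$, $\psi$ becomes constant there, while the bracketed flux stays finite.

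For a unit applied field, $\psi=Gd$ in the shell. The flux is $Gd^2$ at $r=d$ and $3L^2-2GdL$ at $r=L$. The difference must equal $2Gd(L-d)$, so

$$
G=\frac{3L^2}{d(4L-d)}\ge\frac{3L}{4d}.
$$

In the dipole problem the total moment is $G$, so $\psi=G/(4\pi L^2)$ in the shell. Integrating the flux inward from $r=L$ gives

$$
|\mathbf m|=\frac{2\psi\,(2L-r)\,|\cos\theta|}{r^2}\le\frac{3|\cos\theta|}{4\pi d\,r^2},\qquad\text{hence}\qquad W\le\frac{3}{4\pi d^3}.
$$

It follows that $G\ge\frac34(4\pi/3)^{1/3}LW^{1/3}>1.20\,LW^{1/3}$.

Ramsey shots give $\eta^2=e^{\gamma^2St}/(C^2\gamma^2G^2t)$, which equals $eS/(CG)^2$ at $t=1/(\gamma^2S)$. Choose $d=(3/8\pi)^{1/3}\ell$. Then $S\le3S_0$ and $G\ge1.523\,L/\ell$, so $\eta\le2.66\,\eta_*$.

## Appendix C: Gain of the cones

Set $L=1$, so that $d\le0.03$. Let $\Psi$ solve $\nabla\cdot\mu\nabla\Psi=0$ with $\Psi-z\to0$. Then $G=\partial_z\Psi(r_0,0,0)$. The potential is odd in $z$, and it is nonnegative for $z>0$ by the maximum principle.

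We work in $z>0$. Inner products are over the hemisphere, and a subscript $\mu$ denotes the weight $\mu(\theta)$.

Introduce $\zeta=\ln\cot(\theta/2)$, for which $c=\cos\theta=\tanh\zeta$ and $d\Omega=\operatorname{sech}^2\zeta\,d\zeta\,d\phi$. The cone is $\zeta>\zeta_0=\ln(1+\sqrt2)$. Its cross section is a cap of solid angle $\Omega_c=2\pi(1-1/\sqrt2)>1.840$. We call $0<\zeta<\zeta_0$ the band.

The function $\bar f=\min(\zeta/\zeta_0,1)$ satisfies

$$
\|\nabla\bar f\|^2=\frac{2\pi}{\zeta_0}<7.129,\qquad\langle\bar f,c\rangle=\frac{\pi}{\sqrt2\,\zeta_0}>2.520,\qquad\|\bar f\|^2<3.126 .
\tag{C1}
$$

The last bound uses $\operatorname{sech}^2\zeta\le1/(1+\zeta^2)$ in the band.

**Angular modes.** Let $-\nabla\cdot\mu\nabla f_n=\lambda_n\mu f_n$ on the hemisphere, with $f_n=0$ on the equator and $\lambda_n=\nu_n(\nu_n+1)$. Denote the lowest mode by $f$, with eigenvalue $\lambda$ and exponent $\nu$. The trial function $\bar f$ gives

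$$
\nu\le\lambda\le\frac{2\pi}{\zeta_0\,\mu\,\Omega_c}<\frac4\mu\le0.01 .
$$

Cutting the hemisphere at $\zeta_0$, with free boundary conditions, can only lower the eigenvalues. In the band they are then at least $(\pi/2\zeta_0)^2>2$. In the cap there is one constant mode, and all other eigenvalues are at least 6:

- For azimuthal number 1, the lowest mode is $\sin\theta\cos\theta\,e^{i\phi}$, with eigenvalue 6.
- For azimuthal number $k\ge2$, the eigenvalue is at least $\min k^2/\sin^2\theta\ge8$.
- The $\theta$ derivative of a nonconstant axisymmetric mode solves the equation for azimuthal number 1 and vanishes at the rim. Its eigenvalue therefore exceeds 6.

Thus $\nu_n\ge1$ for $n\ge1$.

Normalize $f(\zeta_0)=1$. The equation $(\mu f')'=-\lambda\mu f\operatorname{sech}^2\zeta$ shows that $f$ is increasing, and concave in the band. There, $1/\zeta_0\le f'(0)\le1/\zeta_0+\lambda$. In the cap, $f'\le\lambda(1-\tanh\zeta)\sup f$, which integrates to $\sup f\le1+0.16\lambda\sup f$. Hence

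$$
\bar f\le f\le1.01\bar f,\qquad\|\nabla f\|^2\le\lambda\|f\|_\mu^2\le1.01^2\|\nabla\bar f\|^2<7.273,\qquad\|f\|_\mu^2\le1.881\mu .
\tag{C2}
$$

**Potential collected by the cone.** Let $g=\Psi|_{r=1}$. As in Appendix A, the flux density at $r=1$ is $3c-\Lambda g$. The energy of the half ball is $\mathcal E=\langle g,3c-\Lambda g\rangle$.

Since the permeability is at least 1 everywhere, $\mathcal E\ge\langle g,(\Lambda-1)g\rangle$. Using $\|c\|^2=2\pi/3$, we can write this as

$$
\langle g-c/2,\,(2\Lambda-1)(g-c/2)\rangle\le\pi/2 .
$$

For odd $l$ we have $(l+1)^2/(2l+1)\le\frac87+\frac2{21}l(l+1)$, with equality at $l=1$ and $l=3$. The Cauchy–Schwarz inequality and Eqs. (C1) and (C2) then give

$$
\langle f,3c-\Lambda g\rangle\ge2\langle f,c\rangle-\sqrt{\frac\pi2}\left(\frac87\|f\|^2+\frac2{21}\|\nabla f\|^2\right)^{1/2}\ge2.429 .
\tag{C3}
$$

In $d<r<1$, the amplitude $a(r)=\langle\Psi,f\rangle_\mu/\|f\|_\mu^2$ is a combination of $r^\nu$ and $r^{-\nu-1}$. Put $V=a(1)$. The condition $a(d)\ge0$ implies

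$$
a'(1)\le V\left[\nu+(2\nu+1)\frac d{1-d}\right].
$$

The left side of Eq. (C3) equals $a'(1)\|f\|_\mu^2$. With Eq. (C2), we obtain

$$
V\ge\frac{2.429}{7.273+2\mu d}\ge\frac1{3(1+0.3\mu d)} .
\tag{C4}
$$

**Field at the NV.** Let $\tilde\Psi$ solve the same equation in $d<r<1$. It equals $g$ at $r=1$, and it vanishes at $r=d$ and on $z=0$. The maximum principle gives $\Psi\ge\tilde\Psi$. Both functions vanish on $z=0$, so $G\ge\partial_z\tilde\Psi(r_0,0,0)$.

Expand $g=Vf+\sum_{n\ge1}g_nf_n$ with $\|f_n\|_\mu=1$. In $\tilde\Psi$, mode $n$ is multiplied by

$$
R_n(r)=r^{\nu_n}\,\frac{1-(d/r)^{2\nu_n+1}}{1-d^{2\nu_n+1}} .
$$

On the equator $\partial_z=r^{-1}\partial_\zeta$. The lowest mode therefore contributes at least

$$
V\,r_0^{\nu-1}(1-d/r_0)/\zeta_0 .
\tag{C5}
$$

For the remaining modes, note that $\Lambda\ge2$ on odd functions. This gives $\mathcal E\le\frac98\|c\|^2=3\pi/4$. Each mode with $\lambda_n\ge2$ has energy at least $g_n^2(1-d^3)/(1+d^3/2)$, whatever its value at $r=d$. Hence $\sum_{n\ge1}g_n^2\le2.36$. Also $0\le R_n(r)\le r$ for these modes.

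Their sum $\Psi'$, continued oddly to $z<0$, is harmonic in the ball of radius $s=0.7r_0$ about the NV. Projecting onto the function $z$ in that ball gives

$$
|\partial_z\Psi'(r_0,0,0)|^2\le\frac{15}{4\pi s^5}\int_{\rm ball}\Psi'^2\le\frac{15}{4\pi s^5}\cdot2\cdot2.36\int_{0.3r_0}^{1.7r_0}r^4\,dr<100 .
$$

Combining this with Eqs. (C4) and (C5), and using $1/(3\zeta_0)>3/8$, proves Eq. (9).

## Appendix D: Magnetization noise of the cones

Let $u_0$ be the bare dipole potential and $u_1$ the potential generated by $\mathbf m$. For every function $F$ of finite energy,

$$
\int\mathbf m\cdot\nabla F=\int\nabla u_1\cdot\nabla F .
\tag{D1}
$$

**Field energy.** In the cones, $\mathbf m=-\chi\nabla(u_0+u_1)$. Taking $F=u_1$ gives $\|\nabla u_1\|^2\le-\int\mathbf m\cdot\nabla u_0$.

Now let $F$ equal $-u_0$ outside the wedge $x>|z|$ and be harmonic inside it. The cones lie outside the wedge, so Eq. (D1) gives $\|\nabla u_1\|\le\|\nabla F\|$.

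This $F$ is the image potential of a grounded right-angled wedge. Its energy equals the image field at the dipole. The images are $-\hat{\mathbf x}$ at $(0,0,r_0)$, $+\hat{\mathbf x}$ at $(0,0,-r_0)$, and $-\hat{\mathbf z}$ at $(-r_0,0,0)$. Therefore

$$
\|\nabla u_1\|^2\le\frac1{4\pi r_0^3}\left(\frac3{2\sqrt2}+\frac18\right)<\frac{0.0944}{r_0^3}.
\tag{D2}
$$

**Extension from a cone.** In the upper cone $\mathbf m=\nabla U$. We extend $U$ to the half space so that it vanishes on $z=0$. Split $U=\bar U(r)+\tilde U$, where $\bar U$ is the average over the cap, and choose the constant so that $\bar U(L)=0$. The energies $\bar E$ and $\tilde E$ of the two parts add to $W/2$.

Continue $\bar U$ by zero for $r>L$ and by a constant for $r<d$, and multiply it by $\bar f$. Hardy's inequality states that $\int\bar U^2dr\le4\int r^2\bar U'^2dr$. With Eq. (C1), the energy of this extension is at most

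$$
\frac{3.126+4\times7.129}{1.840}\,\bar E<17.2\,\bar E .
$$

Expand $\tilde U$ in the nonconstant cap modes. By Appendix C their eigenvalues are $\beta^2-1/4$ with $\beta\ge5/2$. Write each radial amplitude as $r^{-1/2}y(\ln r)$, with end values $y_d$ and $y_L$. Its energy is

$$
\int(y'^2+\beta^2y^2)\,d\ln r+\frac{y_d^2-y_L^2}2\ge\left(0.99\beta-\frac12\right)(y_d^2+y_L^2),
$$

where we used $\tanh[\frac12\beta\ln(L/d)]>0.99$. Continuing $y$ at both ends by exponentials that decay at rate $\beta$ adds at most $(\beta+\frac12)(y_d^2+y_L^2)$. This extends $\tilde U$ to the infinite cone with energy at most $2.52\,\tilde E$.

In the band, use the reflected function $\sinh\zeta\;\tilde U(r,2\zeta_0-\zeta,\phi)$. It is continuous at $\zeta_0$, since $\sinh\zeta_0=1$. The energy element for a function $F$ is

$$
\left[r^2F_r^2\operatorname{sech}^2\zeta+F_\zeta^2+F_\phi^2\right]dr\,d\zeta\,d\phi .
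$$

For $0\le\zeta\le\zeta_0$,

$$
\sinh\zeta\le1,\qquad\tanh\zeta\cosh(2\zeta_0-\zeta)\le1,\qquad\cosh\zeta\cosh(2\zeta_0-\zeta)\le3 .
$$

The middle bound follows with $\epsilon=\zeta_0-\zeta$, because $\sinh\zeta\cosh(2\zeta_0-\zeta)=\sqrt2-\frac12\sinh2\epsilon\le\sqrt2\cosh\epsilon-\sinh\epsilon=\cosh\zeta$.

The first two bounds control the derivatives of $\tilde U$. The third, together with the cap eigenvalue 6, controls the derivative of $\sinh\zeta$. The band energy is thus at most $(1+3/\sqrt6)^2<4.95$ times the cone energy. The full extension of $\tilde U$ has energy at most $5.95\times2.52\,\tilde E<15\,\tilde E$.

Add the two extensions and continue the sum oddly to $z<0$. The resulting function $F$ has $\nabla F=\mathbf m$ in both cones. By the triangle and Cauchy–Schwarz inequalities, $\|\nabla F\|^2\le(17.2+15)\,W$. Equation (D1) then gives $W\le\|\nabla u_1\|\sqrt{32.2\,W}$. Together with Eq. (D2), this proves Eq. (10).

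## Appendix E: Ramsey sensitivity analysis

The intrinsic frequency noise has covariance $(2/T_2^{*2})\,e^{-|t-t'|/\tau_b}$. For $t\ll\tau_b$ its echo decay is $\exp[-t^3/(6\tau_bT_2^{*2})]$ [22], which gives the value of $\tau_b$ used in Sec. IV C.

Shot $j$ yields $X_j=\pm1$ with conditional mean $C\sin\varphi_j$. The phase $\varphi_j$ is Gaussian with mean $\gamma Gbt$, where $b$ is measured from the working point. Its variance is $v_0+w$, with $v_0\le v$. At $b=0$,

$$
\partial_b\langle X_j\rangle=C\gamma Gt\,e^{-(v_0+w)/2},\qquad\operatorname{Var}X_j=1,\qquad\operatorname{Cov}(X_j,X_k)=C^2e^{-(v_0+w)}\sinh v_{jk}.
$$

Here $v_{jk}=\operatorname{Cov}(\varphi_j,\varphi_k)$ lies in $[0,v]$ for $j\ne k$. With $\Delta=t+t_d$, summing the exponential covariance gives

$$
\sum_{k\ne j}v_{jk}\le\frac2{T_2^{*2}}\,\frac{8\tau_b^2\sinh^2(t/2\tau_b)}{e^{\Delta/\tau_b}-1}\le\frac{4\tau_bt^2}{T_2^{*2}\Delta}.
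$$

For the sample mean,

$$
\eta^2\le\Delta\,\frac{1+\sum_{k\ne j}\operatorname{Cov}(X_j,X_k)}{(\partial_b\langle X_j\rangle)^2}.
$$

Using $\sinh v_{jk}\le v_{jk}\sinh(v)/v$ gives Eq. (11).
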